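\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\ABP}{\mathrm{ABP}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}

\title[The lowest degree of equations]{The lowest degree of equations for algebraic branching programs and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proving a lower bound for border complexity amounts to finding an equation for a variety of easily computed forms. I show that the lowest degree of an equation for the forms of degree $d$ computed by algebraic branching programs of width $w\geq2$, in sufficiently many variables, is of order $wd$. For forms of even degree $d$ and slice rank at most $r$ it is exactly $rd+1$. For the orbit closure of the $n\times n$ determinant it lies between $n+3$ and $n^2+O(n\log n)$.
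\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Geometric complexity theory \cite{MS} seeks lower bounds by separating a hard polynomial from a variety of easy ones. A first question about such a variety is in which degree its ideal begins. Let $V$ be a finite-dimensional complex vector space, whose elements are viewed as linear forms on $V^*$. For a cone $X\subset S^dV$, let $e(X)$ be the lowest degree of a nonzero homogeneous polynomial on $S^dV$ that vanishes on $X$, with $e(X)=\infty$ if there is none.

Two central examples are the variety of {\it algebraic branching programs} of width $w$ and the variety of {\it determinants},
\begin{align*}
\ABP_{w,d}(V)&=\overline{\{A_1A_2\cdots A_d\}}\subset S^dV,\\
\Det_n(V)&=\overline{\{\det A\}}\subset S^nV.
\end{align*}
Here all matrices have entries in $V$. The matrix $A_1$ is $1\times w$, $A_d$ is $w\times1$, the other $A_i$ are $w\times w$, and $A$ is $n\times n$. When $\dim V$ is at least the number of entries, these are the $GL(V)$-orbit closures of an entry of an iterated matrix product and of the determinant. Define $\Per_n(V)$ in the same way with the permanent.

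The case $w=1$ is the {\it Chow variety} $\Ch_d(V)$ of products of $d$ linear forms, and there the question is classical. Hadamard and Howe \cite{Howe} expected that it has no equation of degree at most $d$ (see \cite{CIM} for the history). This is false for $d=5$ \cite{MN} and $d=6$ \cite{CIM}. The recent stabilization theorem for the Foulkes--Howe map \cite{OpenAI} says, in dual form, that $\Ch_d(V)$ has no equation of degree $k$ when $k(k-1)\leq d$. Applied to diagonal matrices, it gives lower bounds of order $w\sqrt d$ for $e(\ABP_{w,d}(V))$ and of order $\sqrt n$ for $e(\Det_n(V))$. These are the best general lower bounds I know of.

For special weights, B\"urgisser, Ikenmeyer and Panova \cite[Proposition 2.4]{BIP} showed earlier that no highest weight vector of degree $k$, whose partition has at most $mk$ boxes below the first row, vanishes on $\Det_n(V)$ if $mk^2\leq n$. In the other direction, Landsberg, Manivel and Ressayre \cite{LMR} found equations for $\Det_n(\CC^{n^2})$ of degree $2n(n-1)$.

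A branching program of width $w$ computes a form of {\it slice rank} at most $w$. That is, $\ABP_{w,d}(V)\subset\SR_{w,d}(V)$, where
$$\SR_{r,d}(V)=\{l_1g_1+\cdots+l_rg_r\mid l_i\in V,\ g_i\in S^{d-1}V\}.$$
See \cite{GGIL} for the use of slice rank in lower bounds, and \cite{FGOV} for equations of these varieties.

\subsection{Results}
The first theorem determines the order of the lowest degree for branching programs, uniformly in both parameters.

\begin{theorem}\label{abp}
Let $w\geq2$ and $d\geq2$. For every $V$,
$$e(\ABP_{w,d}(V))\geq\lfloor w/2\rfloor(d+2)+1.$$
If $\dim V\geq M$, then $e(\ABP_{w,d}(V))\leq M$, where
$$M=\begin{cases}
wd+1 & d\text{ even};\\
2w(d-1)+1 & d\text{ odd}.
\end{cases}$$
\end{theorem}

\begin{theorem}\label{det}
Let $n\geq2$. For every $V$, the varieties $\Det_n(V)$ and $\Per_n(V)$ have no equation of degree at most $n+2$. If $n$ is sufficiently large and $\dim V\geq n^2$, each of them has an equation of degree $\lceil n^2+3n\ln n\rceil$.
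\end{theorem}

\begin{theorem}\label{slice}
Let $r\geq1$ and $d\geq2$. Then $e(\SR_{r,d}(V))\geq rd+1$, with equality if $d$ is even and $\dim V\geq rd+1$.
\end{theorem}

Thus the statement expected by Hadamard and Howe, which fails in width one, holds in width two and for the determinant. Theorem \ref{det} also gives the $GL(V)$-module structure of the coordinate ring of $\Det_n(V)$ in low degrees. For a partition $\lambda$, write $S_\lambda V$ and $[\lambda]$ for the irreducible modules of the general linear and symmetric groups.

\begin{corollary}\label{kron}
Let $n\geq2$ and $1\leq k\leq n+2$. Then $\CC[\Det_n(V)]_k=S^k(S^nV^*)$. The permutation module of $\mathfrak S_{nk}$ on the set partitions into $k$ blocks of size $n$ embeds in $S^2[(k^n)]$. In other words, each plethysm coefficient of $S^k(S^n)$ is at most the corresponding symmetric rectangular Kronecker coefficient.
\end{corollary}

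\begin{remark}
The lower bounds in Theorems \ref{abp} and \ref{det} are attained by quadrics: for $d=2$ and $w$ even the two bounds of Theorem \ref{abp} agree, and $\Det_2(V)=\ABP_{2,2}(V)$. In general Theorem \ref{abp} leaves a constant factor undetermined. For the determinant I do not determine the order of growth, and the equations in Theorem \ref{det} come from a dimension count and are not explicit. Nothing new is proved about the Chow variety itself.
\end{remark}

\subsection{Overview of method}
Suppose a polynomial $P$ of degree $k$ vanishes on a linear space of forms spanned by $m_1,\dots,m_k$. Then its polarization satisfies $\bar P(m_1,\dots,m_k)=0$. I take the $m_p$ to be products of linear forms, and let these linear forms vary. If the products had no factor in common, it would follow at once that $\bar P=0$, but their span would be expensive to compute. I show that they may share all but one of their factors, provided the $i$-th factor of each product occurs in fewer than $i$ earlier products. There are $d+2$ such products whose span is computed in width two, and also by a $d\times d$ determinant.

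The shared factors are removed one at a time with an $\mathfrak{sl}_2$ operator, which a Hermitian inner product shows to be injective. This device is the one behind McKay's propagation theorem \cite{McKay}, in the weight space form given by Ikenmeyer \cite{Ik}, where a factor common to all the products is removed. In particular the lower bound in Theorem \ref{slice} for $r=1$ is essentially theirs. What is added here is the criterion for general patterns of shared factors, and the linear spaces that satisfy it.

\subsection{Organization}
Section \ref{prelim} recalls polarization, the $\mathfrak{sl}_2$ lemma and Cayley's invariant. In \S\ref{lower} I prove the criterion and construct the linear spaces. In \S\ref{upper} I prove the upper bounds and deduce the results stated above.

\section{Preliminaries}\label{prelim}

\subsection{Polarization}
Let $P$ be a homogeneous polynomial of degree $k$ on a vector space $W$. Its {\it polarization} is the symmetric $k$-linear form $\bar P$ on $W$ with $\bar P(f,\dots,f)=P(f)$.

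\begin{lemma}\label{polar}
If $P$ vanishes on the span of $f_1,\dots,f_k\in W$, then $\bar P(f_1,\dots,f_k)=0$.
\end{lemma}
\begin{proof}
The coefficient of $a_1\cdots a_k$ in $P(a_1f_1+\cdots+a_kf_k)$ is $k!\,\bar P(f_1,\dots,f_k)$.
\end{proof}

\subsection{An injective operator}
Fix a basis of $V$, and write $t_\alpha,u_\alpha$ for the coordinates of $t,u\in V$. On polynomial functions of $(t,u)\in V\times V$ define
$$D_u=\sum_\alpha u_\alpha\frac{\partial}{\partial t_\alpha}.$$
The following fact is standard.

\begin{lemma}\label{sl2}
Let $G(t,u)$ be homogeneous of degree $a$ in $t$ and of degree $b$ in $u$. If $a>b$ and $D_uG=0$, then $G=0$.
\end{lemma}
\begin{proof}
Take the Hermitian inner product for which distinct monomials are orthogonal and the squared norm of a monomial is the product of the factorials of its exponents. Multiplication by a coordinate is adjoint to differentiation in that coordinate, so the adjoint of $D_u$ is $D_u^*=\sum_\alpha t_\alpha\,\partial/\partial u_\alpha$. Since
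$$D_u^*D_u-D_uD_u^*=\sum_\alpha t_\alpha\frac{\partial}{\partial t_\alpha}-\sum_\alpha u_\alpha\frac{\partial}{\partial u_\alpha},$$
we get $\|D_uG\|^2=\|D_u^*G\|^2+(a-b)\|G\|^2$.
\end{proof}

The lemma also applies when $G$ depends on further variables, by fixing their values.

\subsection{Cayley's invariant}\label{cayley}
Let $d$ be even and let $W=\CC^M$, with basis $x_1,\dots,x_M$. There is an $M$-linear form on $W^{\otimes d}$ whose value on the tensors $v_{p,1}\otimes\cdots\otimes v_{p,d}$, $1\leq p\leq M$, is
$$\prod_{j=1}^d\det(v_{1,j},\dots,v_{M,j}).$$
For $f\in S^dW\subset W^{\otimes d}$, let $H_{d,M}(f)$ be its value at $(f,\dots,f)$. This is Cayley's invariant (see \cite[Proposition 4.3]{Howe}). It has degree $M$ and satisfies
\begin{equation}\label{semi}
H_{d,M}(g\cdot f)=\det(g)^dH_{d,M}(f)\qquad\text{for }g\in GL(W).
\end{equation}
It is nonzero, because
$$H_{d,M}(x_1^d+\cdots+x_M^d)=\sum_{\sigma\in\mathfrak S_M}\operatorname{sgn}(\sigma)^d=M!.$$

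\section{Linear spaces spanned by products}\label{lower}

\subsection{Admissible sequences}
\begin{definition}
Let $m_1,\dots,m_k$ be squarefree monomials of degree $d$ in a finite set $\Sigma$ of indeterminates. The sequence is {\it admissible} if each $m_p$ can be written as $u_1u_2\cdots u_d$, with $u_i\in\Sigma$, so that for every $i$ the indeterminate $u_i$ divides fewer than $i$ of the monomials $m_1,\dots,m_{p-1}$.
\end{definition}

An initial segment of an admissible sequence is admissible. So is the concatenation of admissible sequences of the same degree in disjoint sets of indeterminates.

\begin{example}
The sequence $x_1x_2,\ x_3x_2$ is admissible, with the factors in the order written. The sequence $x_1x_2,\ x_3x_2,\ x_4x_2$ is not, since $x_2$ divides two monomials before the last one.
\end{example}

For a substitution $v:\Sigma\to V$, let $m_p(v)\in S^dV$ be the resulting product of linear forms. No independence of these linear forms is required.

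\begin{proposition}\label{span}
Let $m_1,\dots,m_k$ be admissible, and let $T$ be a $k$-linear form on $S^dV$, not necessarily symmetric. If
\begin{equation}\label{vanish}
T(m_1(v),\dots,m_k(v))=0\qquad\text{for all }v:\Sigma\to V,
\end{equation}
then $T=0$.
\end{proposition}
\begin{proof}
Use induction on $k$. For $k=0$ the form $T$ is a constant and there is nothing to prove. Let $k\geq1$ and write $m_k=u_1\cdots u_d$ as in the definition. Regard each element of $\Sigma$ as a variable vector in $V$, take one more variable vector $t$, and put
$$G(t,v)=T(m_1(v),\dots,m_{k-1}(v),t^d).$$
This polynomial is homogeneous of degree $d$ in $t$. It is homogeneous of degree $b_i$ in $u_i$, where $b_i<i$ is the number of monomials among $m_1,\dots,m_{k-1}$ that are divisible by $u_i$. Define
$$G_d=G,\qquad G_{i-1}=D_{u_i}G_i\quad(i=d,\dots,1).$$
The operators $D_{u_i}$ differentiate only in $t$, so
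$$G_i=\frac{d!}{i!}\,T(m_1(v),\dots,m_{k-1}(v),\,t^iu_{i+1}\cdots u_d).$$
In particular $G_0=0$ by \eqref{vanish}. For $i\geq1$ the polynomial $G_i$ has degree $i$ in $t$, and it still has degree $b_i$ in $u_i$, because $u_1,\dots,u_d$ are distinct. By Lemma \ref{sl2}, $G_{i-1}=0$ implies $G_i=0$. Therefore $G=G_d=0$.

For each fixed $t\in V$, the $(k-1)$-linear form $T(\,\cdot\,,\dots,\,\cdot\,,t^d)$ now satisfies \eqref{vanish} for the admissible sequence $m_1,\dots,m_{k-1}$. By induction it is zero. The powers $t^d$ span $S^dV$, so $T=0$.
\end{proof}

\begin{proposition}\label{criterion}
Let $m_1,\dots,m_k$ be admissible, and let $X\subset S^dV$ be a cone that contains the span of $m_1(v),\dots,m_k(v)$ for every $v$. Then $e(X)\geq k+1$.
\end{proposition}
\begin{proof}
Let $P$ be homogeneous of degree $j\leq k$ and vanish on $X$. By Lemma \ref{polar}, $\bar P(m_1(v),\dots,m_j(v))=0$ for every $v$. Proposition \ref{span}, applied to $m_1,\dots,m_j$, gives $\bar P=0$.
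\end{proof}

\subsection{A sequence of length $d+2$}
Let $d\geq2$, and take indeterminates $c_i,y_i,z_i$ for $1\leq i\leq d$. Define
\begin{equation}\label{stair}
\begin{aligned}
m_0&=y_1y_2\cdots y_d,\\
m_p&=c_1\cdots c_{p-1}\,z_p\,y_{p+1}\cdots y_d\qquad(1\leq p\leq d),\\
m_{d+1}&=c_1c_2\cdots c_d.
\end{aligned}
\end{equation}

\begin{example}
For $d=3$ the sequence, with the factors in a suitable order, is
$$y_1y_2y_3,\qquad z_1y_2y_3,\qquad z_2c_1y_3,\qquad z_3c_2c_1,\qquad c_3c_2c_1.$$
The numbers of earlier monomials divisible by these factors are
$$(0,0,0),\qquad(0,1,1),\qquad(0,0,2),\qquad(0,0,1),\qquad(0,1,2).$$
\end{example}

\begin{lemma}\label{admissible}
The sequence $m_0,m_1,\dots,m_{d+1}$ is admissible.
\end{lemma}
\begin{proof}
There is no condition on $m_0$. For $1\leq p\leq d$, order the factors of $m_p$ as
$$z_p,\ c_{p-1},\dots,c_1,\ y_{p+1},\dots,y_d.$$
The first factor divides no earlier monomial. For $j<p$, the factor $c_j$ is in position $p-j+1$, and the earlier monomials it divides are the $p-j-1$ monomials $m_{j+1},\dots,m_{p-1}$. For $j>p$, the factor $y_j$ is in position $j$, and there are only $p<j$ earlier monomials.

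Order the factors of $m_{d+1}$ as $c_d,\dots,c_1$. Then $c_j$ is in position $d-j+1$, and the earlier monomials it divides are the $d-j$ monomials $m_{j+1},\dots,m_d$.
\end{proof}

\subsection{Computing the span}
Put
$$F(c,y,z)=\sum_{p=1}^dc_1\cdots c_{p-1}\,z_p\,y_{p+1}\cdots y_d.$$

\begin{proposition}\label{contain}
For every substitution $v$, each form in the span of $m_0(v),\dots,m_{d+1}(v)$ is computed by a branching program of width two. It is also a $d\times d$ determinant and a $d\times d$ permanent with entries in $V$.
\end{proposition}
\begin{proof}
For scalars $a_0,\dots,a_{d+1}$ we have $\sum_pa_pm_p=F(c,y,z')$, where
$$z'_1=a_0y_1+a_1z_1,\qquad z'_p=a_pz_p\ \ (1<p<d),\qquad z'_d=a_dz_d+a_{d+1}c_d.$$
So it is enough to compute $F$. Multiplying out gives
$$F=\begin{pmatrix}c_1&z_1\end{pmatrix}
\begin{pmatrix}c_2&z_2\\0&y_2\end{pmatrix}\cdots
\begin{pmatrix}c_{d-1}&z_{d-1}\\0&y_{d-1}\end{pmatrix}
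\begin{pmatrix}z_d\\y_d\end{pmatrix}.$$
Next, consider the $d\times d$ matrix
$$A=\begin{pmatrix}
z_1&z_2&z_3&\cdots&z_d\\
-c_1&y_2&0&\cdots&0\\
0&-c_2&y_3&&\vdots\\
\vdots&&\ddots&\ddots&0\\
0&\cdots&0&-c_{d-1}&y_d
\end{pmatrix}.$$
Deleting the first row and the $p$-th column leaves a block diagonal matrix with two triangular blocks, whose diagonals are $-c_1,\dots,-c_{p-1}$ and $y_{p+1},\dots,y_d$. Expansion along the first row gives $\det A=F$. The same expansion shows that $F$ is the permanent of the matrix obtained by replacing each $-c_i$ with $c_i$.
\end{proof}

\section{The lowest degree of equations}\label{upper}

\subsection{Equations from slice rank}
The next lemma is the usual one-parameter subgroup argument for the vanishing of an invariant.

\begin{lemma}\label{unstable}
Let $d$ be even, $M=rd+1$ and $\dim V\geq M$. Then $\SR_{r,d}(V)$ has an equation of degree $M$.
\end{lemma}
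\begin{proof}
Choose a surjection $V\to W=\CC^M$. It induces a surjection $S^dV\to S^dW$ that maps $\SR_{r,d}(V)$ into $\SR_{r,d}(W)$. So it is enough to show that the nonzero polynomial $H_{d,M}$ of \S\ref{cayley} vanishes on $\SR_{r,d}(W)$.

Let $f\in U\cdot S^{d-1}W$, where $U\subset W$ has dimension $s\leq r$. Let $g_\tau$ act as the scalar $\tau\neq0$ on $U$ and as the identity on a complement of $U$. Then $g_\tau\cdot f=\tau f_\tau$, where $f_\tau$ depends polynomially on $\tau$. By \eqref{semi},
$$\tau^{sd}H_{d,M}(f)=\tau^MH_{d,M}(f_\tau).$$
Since $M>sd$, dividing by $\tau^{sd}$ and letting $\tau\to0$ gives $H_{d,M}(f)=0$.
\end{proof}

For $0\neq\xi\in V^*$, let $\partial_\xi:S^dV\to S^{d-1}V$ be the derivative in the direction $\xi$. It is surjective.

\begin{lemma}\label{derivative}
If $d\geq3$ and $f=A_1\cdots A_d$ is computed in width $w$, then $\partial_\xi f\in\SR_{2w,d-1}(V)$.
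\end{lemma}
\begin{proof}
Let $l_1,\dots,l_w$ and $l'_1,\dots,l'_w$ be the entries of $A_1$ and $A_d$. Then $f=\sum_{i,j}l_ig_{ij}l'_j$ with $g_{ij}\in S^{d-2}V$. In the Leibniz expansion of $\partial_\xi f$, every term keeps a factor $l_i$ or a factor $l'_j$.
\end{proof}

\subsection{Equations from a dimension count}
\begin{proposition}\label{count}
Let $\dim V\geq n^2$. If
\begin{equation}\label{ineq}
\Big(\frac{nk}{n^3+k}\Big)^n>3k\sqrt n,
\end{equation}
then $\Det_n(V)$ and $\Per_n(V)$ have equations of degree $k$. For $n$ sufficiently large, \eqref{ineq} holds with $k=\lceil n^2+3n\ln n\rceil$.
\end{proposition}
\begin{proof}
By composing with a surjection as in Lemma \ref{unstable}, we may assume $\dim V=n^2$. The linear map $P\mapsto P(\det A)$ sends polynomials of degree $k$ on $S^nV$ to polynomials of degree $nk$ in the $n^4$ coordinates of $A$. Write $\mathrm e$ for the base of the natural logarithm. The target has dimension
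$$\binom{n^4+nk-1}{nk}\leq\frac{(n^4+nk)^{nk}}{(nk)!}\leq\Big(\frac{\mathrm e\,(n^3+k)}{k}\Big)^{nk}.$$
Since $n!\leq3\sqrt n\,(n/\mathrm e)^n$, we have
$$\dim S^nV\geq\frac{n^{2n}}{n!}\geq\frac{(\mathrm en)^n}{3\sqrt n}.$$
Hence the source has dimension at least
$$\frac{(\dim S^nV)^k}{k!}\geq\Big(\frac{(\mathrm en)^n}{3k\sqrt n}\Big)^k.$$
By \eqref{ineq} this exceeds the dimension of the target, so the map has a nonzero kernel. The same argument applies to the permanent.

For $k=\lceil n^2+3n\ln n\rceil$,
$$n\ln\frac{nk}{n^3+k}=3\ln n-1+O\Big(\frac{\ln^2n}{n}\Big).$$
So the left side of \eqref{ineq} is asymptotic to $n^3/\mathrm e$, while the right side is asymptotic to $3n^{5/2}$.
\end{proof}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem \ref{abp}]
Concatenate $\lfloor w/2\rfloor$ copies of the sequence \eqref{stair} in disjoint sets of indeterminates. By Lemma \ref{admissible} this is an admissible sequence of length $\lfloor w/2\rfloor(d+2)$. By Proposition \ref{contain}, after any substitution each form in its span is a sum of $\lfloor w/2\rfloor$ forms computed in width two. Such a sum is computed in width $w$: concatenate the first matrices and the last matrices, and take block diagonal matrices in between, padding with zeros if $w$ is odd. Proposition \ref{criterion} gives the lower bound.

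For $d$ even, the upper bound follows from Lemma \ref{unstable} with $r=w$. For $d$ odd, Lemma \ref{unstable} gives an equation $P$ of degree $2w(d-1)+1$ for $\SR_{2w,d-1}(V)$. The polynomial $P\circ\partial_\xi$ is nonzero because $\partial_\xi$ is surjective, and it vanishes on $\ABP_{w,d}(V)$ by Lemma \ref{derivative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
The first statement follows from Lemma \ref{admissible} and Propositions \ref{contain} and \ref{criterion}, with $d=n$. The second is Proposition \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
For $1\leq i\leq r$ and $1\leq p\leq d$ consider the monomial
$$x_{i,p,1}\cdots x_{i,p,d-1}\,l_i,$$
where the $x_{i,p,j}$ and the $l_i$ are distinct indeterminates. Its first $d-1$ factors divide none of the other monomials, and its last factor divides exactly $d-1$ of them. So these $rd$ monomials form an admissible sequence, in any order. After any substitution their span lies in $\SR_{r,d}(V)$, and Proposition \ref{criterion} gives $e(\SR_{r,d}(V))\geq rd+1$. Lemma \ref{unstable} gives the equality.
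\end{proof}

\begin{proof}[Proof of Corollary \ref{kron}]
The first statement restates the lower bound of Theorem \ref{det}. For the second, take $\dim V=n^2$ and a partition $\lambda$ of $nk$. By Schur--Weyl duality, the multiplicity of $[\lambda]$ in the permutation module is the multiplicity of $S_\lambda$ in $S^k(S^n)$. It is zero unless $\lambda$ has at most $k$ parts, and $k\leq n+2\leq n^2$. By the first statement it therefore equals the multiplicity of $S_\lambda V^*$ in $\CC[\Det_n(V)]_k$. By \cite[\S5.2]{BLMW}, the latter is at most the multiplicity of $[\lambda]$ in $S^2[(k^n)]$.
\end{proof}

\begin{example}
For $n=2$ and $k=4$, there are $105$ partitions of eight elements into pairs, and $\dim S^2[(4,4)]=\binom{15}{2}=105$. So the embedding of Corollary \ref{kron} is an isomorphism in this case.
\end{example}

\end{document}
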